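# Covers of canonical Hom-diagrams over torsion-free hyperbolic groups by direct search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich, Myasnikov and Taam gave an algorithm that constructs a cover of a canonical Hom-diagram for a finite system of equations over a torsion-free hyperbolic group $\Gamma$. We give a simpler proof. Canonical $\Gamma$-NTQ groups can be listed, because each has a finite certificate in Presburger arithmetic, and the cover is found by searching the list. The Implicit Function Theorem, generic families and corrective extensions are not needed. We also give a short proof that $\Gamma$-limit groups are the iterated generalized doubles over $\Gamma$.

## 1. Introduction

Fix a non-abelian torsion-free hyperbolic group $\Gamma$ with a finite generating set $A$. A finitely generated group is a *$\Gamma$-limit group* if each of its finite subsets injects under some homomorphism to $\Gamma$. These groups control the solution sets of equations over $\Gamma$. They need not be finitely presented, which makes them hard to handle algorithmically. We reprove the two theorems about them in [KMT].

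The first extends a result of Champetier and Guirardel [CG] for free groups. Consider a one-edge graph of finitely generated groups whose edge group is non-trivial and maximal abelian at both ends. Its fundamental group is a *generalized double* over $L$ if it maps onto $L$ injectively on the vertex groups. The *iterated generalized doubles* are obtained from finitely generated subgroups of $\Gamma$ by free products and generalized doubles.

**Theorem 1.** *The $\Gamma$-limit groups are exactly the iterated generalized doubles over $\Gamma$.*

The second is the principal result of [KMT]. The solutions of a finite system $S=1$ are the $\Gamma$-homomorphisms from its coordinate group $\Gamma_{R(S)}$ to $\Gamma$. They lie in finitely many strict fundamental sequences, which form a *Hom-diagram* [Se09]. The diagram is *canonical* if the automorphisms at every level come from Grushko and JSJ decompositions. Each branch has a $\Gamma$-NTQ group, its completion. A *cover* is a set of these groups, or of their corrective extensions, through which every solution factors.

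**Theorem 2.** *There is an algorithm that, given $S$, constructs a cover of a canonical completed Hom-diagram for $\Gamma_{R(S)}$. More precisely, it outputs finite presentations of $\Gamma$-NTQ groups $C_j$ and $\Gamma$-homomorphisms $\varphi_j:\Gamma_{R(S)}\to C_j$ such that:*

1. *every solution of $S=1$ factors through some $\varphi_j$;*
2. *$C_j$ is the completion of a strict fundamental sequence that starts with the image of $\varphi_j$ and uses Grushko and JSJ decompositions at every level.*

Our definition of "canonical" is the one in the introduction of [KMT]. Section 5.3 of that paper adds a clause about maximal shortening quotients, in terms of "minimal" homomorphisms, which it does not define. Read literally, the clause cannot always be satisfied (Example 1). We verify the corrected clause for a suitable choice of minimal homomorphisms (Lemma 4). We do not claim it for the homomorphisms of least word length.

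Kharlampovich and Macdonald [KMac] compute NTQ groups through which all solutions factor, with no control on JSJ decompositions. The proof in [KMT] prunes their list by solving equations in relatively hyperbolic groups. It then compares the survivors with canonical groups, using generic families and the Implicit Function Theorem. We replace all of this by two facts:

- A homomorphism to a group on such a list factors through a canonical NTQ group (Proposition 3).
- Canonical NTQ groups can be recursively enumerated (Propositions 4 and 5).

The closest earlier work is that of Groves and Wilton [GW]. They describe models of strict resolutions by a universal property, and enumerate them by recognizing rigid subgroups, in the tradition of [DG]. We borrow the ideas of enumeration and of a universal property from them. Our certificate is different: it is the shortening argument of Rips and Sela [RS94], applied to acylindrical trees as in [Se97] and made effective by compactness. Lemma 1 is a variant of the heredity lemma for constructible limit groups (see [Wi]), and "related" homomorphisms follow Perin [Pe].

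Theorem 1 is proved in Section 3, which is not used later. Theorem 2 is proved in Section 6.

## 2. Preliminaries

A $\Gamma$-limit group is torsion-free, and its maximal abelian subgroups are malnormal and finitely generated [Se09, §1]. In particular, commutation is transitive on non-trivial elements. We use this without comment. The class is closed under free products and extensions of centralizers.

A group may contain $\Gamma$ as its group of coefficients. In that case homomorphisms fix $\Gamma$, and $\Gamma$ is elliptic in all trees. Free and JSJ decompositions are then taken relative to $\Gamma$.

### 2.1. $\Gamma$-NTQ groups

A compact surface is *large* if it is a once-punctured torus or has $\chi\le-2$. A *floor* over $N$ is a group $M$ with a retraction $r:M\to N$, built in two steps.

1. Some pairwise non-conjugate maximal abelian subgroups $Z\le N$ are enlarged to $Z\times\mathbb Z^n$. Call the result $N^\sharp$.
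2. Finitely many large surfaces with boundary are attached, each boundary component along a non-trivial element of $N$. Each surface group must have non-abelian image under $r$.

Thus $M$ splits as a graph of groups with central vertex $N$. The centralizer in $M$ of a non-trivial element of $N$ is its centralizer $Z$ in $N$, or $Z\times\mathbb Z^n$ if $Z$ was enlarged.

*Towers* are built from copies of $\Gamma$, free abelian groups and closed large surface groups, by free products and floors. They are NTQ groups: step 1 adds commutation equations, and step 2 adds quadratic equations. Towers are $\Gamma$-limit groups, discriminated by $\Gamma$-homomorphisms when they have coefficients. From the construction of a tower one can solve its word problem and compute centralizers. See [KMac, §§1.2, 3.1, 3.2] and [GLS, Appendix A].

A tower is *plain* if it is the top of a chain $\Gamma=N_0<\dots<N_k$ in which each $N_i$ is a floor over $N_{i-1}$, or the free product of $N_{i-1}$ with a free abelian or closed large surface group.

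### 2.2. Graphs of groups

We allow edge homomorphisms to be non-injective. For an edge $e$ from $u$ to $v$ and $c\in G_e$, write $c_u,c_v$ for the images of $c$. The *path group* is generated by the vertex groups and the letters $e$, with relations $ec_ve^{-1}=c_u$. The fundamental group $K$ consists of the loops at a base vertex.

Every homomorphism $\varphi:K\to M$ extends to the path group, and we keep the same name for an extension. Given elements $x_w\in M$, a *change of gauge* conjugates $\varphi|G_w$ by $x_w$ and replaces $\varphi(e)$ by $x_u\varphi(e)x_v^{-1}$. Two homomorphisms differ by a change of gauge exactly when they are conjugate on $K$. We then write $\varphi\sim\psi$.

An action on a simplicial tree is *essential* if its edge stabilizers are abelian (possibly trivial) and closed under taking roots. It is *$k$-acylindrical* if the fixed sets of non-trivial elements have diameter at most $k$. A subgroup of $H$ is *firm* if it is elliptic in every 2-acylindrical essential $H$-tree.

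We need two standard facts about surfaces [MS, III.2.6], [GL, §5].

**(S1)** Suppose that some pairwise non-adjacent vertices of a splitting are large surfaces, with the boundary subgroups as edge groups. An essential two-sided simple closed curve on one of them, not bounding a Möbius band, defines a 1-acylindrical essential tree. Such curves fill the surfaces. So a finitely generated subgroup that is elliptic in all these trees is conjugate into the group of a component of the rest of the graph. In a closed surface group, such a subgroup is trivial.

**(S2)** If a surface group acts on a tree with elliptic boundary subgroups, then there are disjoint essential curves, each fixing an edge, whose complementary pieces have elliptic groups.

## 3. Iterated generalized doubles

*Proof of Theorem 1.* Let $\varphi:G\to L$ present $G$ as a generalized double over a $\Gamma$-limit group. Extend the centralizer of the image of the edge group by a letter $t$, and replace $\varphi(e)$ by $\varphi(e)t$. The edge group is maximal abelian at both ends, so the new homomorphism is injective by Britton's lemma. Hence $G$ is a $\Gamma$-limit group.

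Conversely, every $\Gamma$-limit group embeds in an iterated extension of centralizers of $\Gamma$ [KM12, Theorem E]. By induction, consider a finitely generated subgroup $H$ of $L'=\langle L,t\mid[t,Z]=1\rangle$, where the theorem holds for subgroups of $L$. Let $r:L'\to L$ kill $t$. The Bass–Serre tree splits $H$ as a finite graph of groups, with edges $e_1,\dots,e_m$. After passing to free factors, we may assume that the edge groups are non-trivial.

As in [CG], we work one edge at a time. Put $L_0=L$, and let $L_j$ extend the centralizer of $r(G_{e_j})$ in $L_{j-1}$ by a letter $t_j$. Define $f_j:H\to L_j$ like $r$, except that $f_j(e_i)=r(e_i)t_i$ for $i\le j$.

The tree of the one-edge splitting along $e_j$ maps to the Bass–Serre tree of $L_j$, sending edges to edges. So $f_j(H)$ acts on a subtree with one orbit of edges. The edge stabilizers are non-trivial and maximal abelian at both ends. Killing $t_j$ is injective on the vertex stabilizers. Thus $f_j(H)$ is a generalized double over $f_{j-1}(H)$, and $f_0(H)\le L$.

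After a change of gauge, the inclusion $H\to L'$ agrees with $r$ on vertex groups. It then sends $e_j$ to $r(e_j)z_j$, where $z_j$ centralizes $r(G_{e_j})$. So it factors through $f_m$ via $t_j\mapsto z_j$, and $H\cong f_m(H)$. ∎

## 4. JSJ decompositions

A *scheme* is a finite connected bipartite graph of finitely generated groups of the following form.

- One side is non-empty and consists of *rigid* and *surface* vertices. A surface vertex is a large surface with boundary, with one edge for each boundary subgroup.
- On the other side the groups are free abelian, $G_v=P_v\oplus B_v$. The incident edge groups generate a finite-index subgroup of $P_v$.

Edges point towards the abelian vertices. The base vertex is not a surface vertex. If there are coefficients, it is rigid and carries them. The *parts* of a scheme are its rigid vertex groups and its edge groups.

**Proposition 1** ([GL, Theorem 9.5]). *Let $H$ be a non-abelian freely indecomposable $\Gamma$-limit group, other than a coefficient-free closed large surface group. Then the JSJ decomposition of $H$ is a scheme with non-trivial edge groups and non-abelian rigid groups. Its parts are elliptic in every essential $H$-tree.*

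Here we take the tree of cylinders of the abelian JSJ decomposition, with the usual conventions for the three flexible surfaces that are not large.

- A twice-punctured projective plane counts as rigid.
- A once-punctured Klein bottle is cut along its non-separating two-sided curve.
- The closed surface with $\chi=-1$ is cut into a Möbius band and a punctured torus.

The resulting parts are elliptic by (S2), since for an essential tree the curves bounding Möbius bands can be discarded.

Let $K$ be the group of a scheme. A homomorphism from $K$ is *non-degenerate* if edge groups have non-trivial images, and rigid and surface groups have non-abelian images. Two homomorphisms are *related* if they agree up to conjugation on each rigid group and on each $P_v$.

For a JSJ decomposition, a non-degenerate homomorphism is *strict* if it is injective on each $P_v$ and on each envelope. An envelope is generated by a rigid group and the adjacent groups $P_v$.

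A non-degenerate homomorphism related to an embedding is strict. Indeed, the conjugators for a rigid group and for an adjacent $P_v$ differ by an element centralizing the edge group, and hence $P_v$. So one conjugator serves for the whole envelope.

**Lemma 1.** *Let $M$ be a floor over a tower $N$, with retraction $r$. Let $\varphi:K\to M$ be non-degenerate and injective on surface groups. If the images of the parts are firm in $\varphi(K)$, then $r\varphi$ is non-degenerate and related to $\varphi$.*

*Proof.* Let $T$ be the Bass–Serre tree of the floor. Collapsing its edges at surface vertices gives a 2-acylindrical essential tree. By this and (S1), the image of each part is conjugate into $N$ or into some $Z\times\mathbb Z^n$. Rigid groups have non-abelian images, so they and their edge groups are mapped into conjugates of $N$.

Let $Q$ be the image of a surface group, and cut it as in (S2) for its action on $T$. A boundary element $c$ lies in a piece with non-abelian group, so it fixes a vertex not of type $Z\times\mathbb Z^n$. Either this vertex has type $N$, or $c$ fixes two vertices and hence an edge. In both cases $c$ is conjugate into $N$.

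Now take a piece with non-abelian group $Q_0$. If $Q_0$ is conjugate into $N$, then $r$ is injective on it. Otherwise $Q_0$ lies in a surface group $Q'$ of the floor. Its boundary elements are peripheral in $Q'$, so it has finite index there. Non-commuting elements of $r(Q')$ have non-commuting powers. In both cases $r(Q)$ is non-abelian.

Finally, $\varphi(P_v)$ centralizes a non-trivial element of a conjugate of $N$. So, up to conjugacy, it lies in $N$ or in some $Z\times\mathbb Z^n$. In the second case the incident edge groups lie in $Z$, since they also fix vertices of type $N$. Hence $\varphi(P_v)\le Z$. The lemma follows because $r$ acts as a conjugation on each conjugate of $N$. ∎

## 5. Hom-diagrams and $\Gamma$-NTQ groups

### 5.1. Completions

Let $K$ be the group of a scheme, and let $f:K\to N$ be a non-degenerate homomorphism to a tower. We use the usual completion, with one letter for each independent twist.

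At each surface vertex choose an edge $e$, change gauge so that $f(e)=1$, and put $z_e=1$. At each abelian vertex with a rigid neighbour choose an edge $e$ from such a neighbour, and put $t_e=1$. The *completion* $C$ is obtained from $N$ as follows.

1. For each abelian vertex $v$, extend the centralizer of $f(P_v)$, one letter at a time. The new letters are a basis of $B_v$ and a letter $t_e$ for each remaining edge from a rigid vertex to $v$.
2. Adjoin each surface group $G_u$ and letters $z_e$ for its remaining edges. For every edge at $u$, impose $z_ef(c_v)z_e^{-1}=c_u$.

Define $\iota:K\to C$ to be $f$ on rigid groups and on each $P_v$, and the identity on surface groups and on each $B_v$. On edges put $\iota(e)=f(e)t_e$ or $\iota(e)=z_e$, as appropriate. Then $\iota$ is related to $f$.

The group $C$ is a floor over $N$. Its retraction $r$ kills each $t_e$, sends $z_e$ to $f(e)$, and agrees with $f$ on surface groups and on each $B_v$. Thus $r\iota=f$.

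**Lemma 2.** *Let $g:N\to M$ be a homomorphism to a $\Gamma$-limit group such that $gf$ is non-trivial on each edge group. If $\varphi:K\to M$ is related to $gf$, then $g$ extends to $\theta:C\to M$ with $\theta\iota\sim\varphi$.*

*Proof.* Change gauge so that $\varphi=gf$ on rigid groups and on each $P_v$. For an edge $e$ from a rigid vertex to $v$, the element $\tau_e=gf(e)^{-1}\varphi(e)$ centralizes the image of $G_e$, and hence $gf(P_v)$. A further change at $v$ makes $\tau_e=1$ on the chosen edge, without altering $\varphi|P_v$. A change at each surface vertex makes $\varphi(e)=1$ on its chosen edge.

Send $t_e$ to $\tau_e$ and $z_e$ to $\varphi(e)$, and use $\varphi$ on surface groups and on each $B_v$. The relations of step 1 hold by transitivity of commutation. Those of step 2 are relations of the path group. ∎

**Lemma 3.** *An endomorphism $\theta$ of $C$ with $\theta|N=\mathrm{id}$ and $\theta\iota\sim\iota$ is an automorphism.*

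*Proof.* Let $(x_w)$ be the change of gauge from $\iota$ to $\theta\iota$. At a rigid vertex, $x_u$ centralizes a non-abelian group, so $x_u=1$. At an abelian vertex, $x_v$ centralizes $f(P_v)$, so it lies in $N^\sharp$ and commutes with $B_v$. If $v$ has a rigid neighbour, the chosen edge gives $x_v=1$. Hence $\theta$ fixes every $t_e$ and $B_v$, and so fixes $N^\sharp$.

At a surface vertex, the chosen edge gives $x_u\in N^\sharp$. On the remaining generators, $\theta(q)=x_uqx_u^{-1}$ and $\theta(z_e)=x_uz_ex_v^{-1}$. Inverting all the $x_w$ defines the inverse of $\theta$. ∎

### 5.2. Canonical $\Gamma$-NTQ groups

**Definition.** *Canonical pairs* $(H,C)$, where $H$ is a subgroup of a tower $C$, are generated by three rules.

- **(a)** $(\mathbb Z^n,\mathbb Z^n)$ is canonical. So is $(Q,Q*F_2)$, for a closed large surface group $Q$.
- **(b)** A free product of canonical pairs is canonical. At most one factor carries coefficients.
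- **(c)** Let $H$ be as in Proposition 1, with its JSJ decomposition. Let $f:H\to N$ be strict, with completion $C$, and let $\iota$ embed $H$ in $C$. Then $(H,C)$ is canonical if $N=\Gamma$, or if $f$ is not injective and $(f(H),N)$ is canonical.

Unwinding the rules gives a strict fundamental sequence as in Theorem 2, with NTQ group $C$. Free factors are resolved independently, and a factor is left alone once it has been mapped into $\Gamma$. The steps behind rule (a) are $\mathbb Z^n\to\mathbb Z$ and $Q\to F_2$. As in [KMT, §5.3], such branches may be added to any canonical Hom-diagram, and one exists by [Se09].

A homomorphism from $C$ to a plain tower is *admissible* if it maps each copy of $\Gamma$ in the base of $C$, by a conjugation, onto a conjugate of the coefficient group. Admissible homomorphisms to $\Gamma$ are solutions of the NTQ system.

The rest of this subsection concerns the extra clause of [KMT, §5.3] and is not used later. The clause asks that each group in a branch be a maximal $\Gamma$-limit quotient of the *shortening quotient* of its predecessor. The latter is the quotient by the common kernel of all minimal homomorphisms to $\Gamma$.

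**Example 1.** Let $\Gamma$ be the orientable surface group of genus two, and let $S$ be $[x_1,y_1][x_2,y_2]=1$. The group $Q$ defined by $S$ embeds in $\Gamma$, so some minimal homomorphism is injective, whatever "minimal" means. The shortening quotient of $Q$ is therefore $Q$. A branch that starts with $Q$ never leaves it and contains only injective solutions. But the non-injective solutions discriminate $Q$, so finitely many proper quotients cannot carry them all.

The clause must therefore be restricted to non-injective homomorphisms.

**Lemma 4.** *Let $\pi:L\to L'$ be a proper strict epimorphism of $\Gamma$-limit groups, with $L$ freely indecomposable. One can choose minimal elements in every orbit of non-injective homomorphisms $L\to\Gamma$ so that $L'$ is a maximal $\Gamma$-limit quotient of the shortening quotient.*

*Proof.* By [Se09, §1], there are finitely many proper quotient maps $q_j$ of $L$ such that every such orbit contains a homomorphism factoring through some $q_j$. Also, since $\pi$ is strict, its composites with canonical automorphisms separate $L$. After precomposing each $q_j$ with a canonical automorphism, we therefore have $\ker q_j\not\le\ker\pi$.

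Declare minimal the homomorphisms that factor through $\pi$ or some $q_j$. The irreducible set $\mathrm{Hom}(L',\Gamma)$ lies in none of the other pieces of this algebraic set, so it is a component. ∎

### 5.3. A first family of NTQ groups

Let $G$ be the finitely presented group obtained from $\Gamma$ by adjoining the variables of $S$, subject to $S=1$.

**Proposition 2.** *One can compute finitely many $\Gamma$-homomorphisms from $G$ to plain towers such that every solution factors through one of them.*

This is [KMac, Lemma 3.15], except that we need all surfaces to be large. We repeat their induction with that modification.

*Proof.* Let $p:F=F(A)\to\Gamma$ be the projection. By [RS95] and [KM98] (see [KMac, §§2.1, 3.1]), one can compute finitely many $F$-NTQ groups $M$, with values in $M$ for the variables, having two properties:

- The words of $S$ lie in the normal closure of $\ker p$.
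- Every solution is given by $ph$, for some $h$ in the fundamental sequence of one of the groups $M$.

So it suffices to extend $p$ to a map $\mu$ from $M$ to a plain tower, through which every $ph$ factors.

Suppose that $\mu':M'\to N'$ has been built for the level below $M$. If $M$ adds a free or free abelian factor, add the same factor to $N'$. Otherwise $h=h'r\sigma$, where $r:M\to M'$ is a fixed retraction, $\sigma$ is a canonical automorphism, and $h'$ belongs to the sequence for $M'$. Put $f=\mu'r$. It is enough that every $f\sigma$ factor through $\mu$.

Suppose that $M$ extends a centralizer $Z$. Kill the new letters if $\mu'(Z)=1$. Otherwise use them to extend the centralizer of $\mu'(Z)$.

Suppose that $M$ attaches a surface with group $Q$, so that $\sigma$ is a product of Dehn twists. Work in the path group. Cap off the boundary components killed by $f$, and send their edge letters to new free generators. If no boundary remains, also conjugate $Q$ by a new free generator. The twists descend to the capped surface, and there are three cases.

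- *$f(Q)$ is abelian.* Then $f\sigma$ differs from $f$ by multiplying the handle or cross-cap generators, and the edge letters, by elements of $f(Q)$. The only constraint is that the cross-cap factors have product $1$. If $f(Q)\ne1$, replace these factors by letters extending its centralizer, subject to the same constraint.
- *$f(Q)$ is non-abelian and the surface is large.* Attach the surface, as a free factor if it is closed.
- *$f(Q)$ is non-abelian and the surface is not large.* Then $\chi=-1$. If the surface has boundary, its non-trivial twists are along finitely many disjoint curves. Replace the powers of each curve by a letter extending the centralizer of its image, ignoring curves killed by $f$. If the surface is closed, all twists are supported on a punctured torus, whose boundary survives under $f$. Attach this torus. ∎

## 6. A cover of a canonical Hom-diagram

### 6.1. Factoring through canonical pairs

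**Proposition 3.** *For every finitely generated subgroup $H$ of a plain tower $N_k$, there are a canonical pair $(H,C)$ and an admissible homomorphism $C\to N_k$ that is the identity on $H$.*

*Proof.* Induct on $k$. By rule (b), we may assume that $H$ is freely indecomposable or cyclic. If rule (a) applies, use it and kill $F_2$. Otherwise give $H$ its JSJ decomposition. Let $\rho_i:H\to N_i$ be the inclusion followed by the retractions, where a free product step kills the new factor.

If $i\ge1$ and $\rho_i$ is injective, then $\rho_{i-1}$ is non-degenerate and related to $\rho_i$. For a floor this is Lemma 1. For a free product, $\rho_i(H)$ is conjugate into $N_{i-1}$, because rule (a) covers the indecomposable subgroups of the other factor.

Let $j$ be the largest index for which $\rho_j$ is not injective, or $0$ if there is none. Then $f=\rho_j$ is strict and related to the inclusion. If $j=0$, take $N=\Gamma$ and $g=\mathrm{id}$. Otherwise induction gives a canonical pair $(f(H),N)$ and an admissible $g:N\to N_j$ fixing $f(H)$.

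Let $C$ be the completion of $f:H\to N$. By Lemma 2, a conjugate of $g$ extends to $\theta:C\to N_k$ with $\theta\iota$ equal to the inclusion. In particular $\iota$ is injective, so rule (c) applies. ∎

### 6.2. Recognizing canonical pairs

Call a scheme *finite* if its rigid groups and edge groups are free of finite rank. A JSJ decomposition becomes finite when we replace these groups by free groups mapping onto them. This changes neither the completion nor the image of $\iota$.

Fix a finite scheme with group $K$, and a non-degenerate map $f:K\to N$ with completion $C$. Put $H=\iota(K)$. From now on, "parts" means their images in $H$. The map $K\to H$ may have a large kernel, which we never need to determine.

**Proposition 4.** *Suppose that the parts are firm in $H$. Then $H$ is as in Proposition 1, and $r|H$ is strict. Moreover, $C$ is isomorphic to the completion of $r|H$ for the JSJ decomposition of $H$. The isomorphism is the identity on $H$ and a conjugation on $N$.*

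*Proof.* The group $H$ is non-abelian. In a free splitting of $H$ the parts are elliptic. So are the images of the abelian vertex groups and, by (S2), those of the surface groups. Adjacent vertex groups share a non-trivial element, so they fix the same vertex. Hence $H$ is freely indecomposable. Since it has a non-trivial firm subgroup, (S1) excludes closed large surface groups.

The parts of the JSJ decomposition of $H$ are firm. By Lemma 1, $r|H$ is strict and related to the inclusion. Let $\iota':H\to C'$ be its completion. Lemma 2 gives $\theta':C'\to C$ fixing $N$, with $\theta'\iota'$ conjugate to the inclusion. In particular $\iota'$ is injective.

We can therefore apply Lemma 1 to $\iota'\iota:K\to C'$, which shows that this map is related to $f$. Lemma 2 gives $\theta:C\to C'$ fixing $N$, with $\theta\iota\sim\iota'\iota$. By Lemma 3, both $\theta\theta'$ and $\theta'\theta$ are automorphisms. Compose $\theta$ with an inner automorphism to finish. ∎

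It remains to certify firmness. Let $X$ be a finite generating set of $H$, containing $A$ if there are coefficients. Let $W$ consist of the generators of each part and their pairwise products within that part. By Serre's lemma, all parts are elliptic in a tree exactly when all elements of $W$ are.

Let $\mathcal A$ be the set of automorphisms $\alpha$ of $H$ that act as a conjugation on each part, and such that both $\alpha$ and $\alpha^{-1}$ extend to endomorphisms of $C$. This set is recursively enumerable, since $C$ is finitely presented and has solvable word problem.

Introduce an integer unknown $|g|$ for each $g\in H$, and put $\lambda=\sum_{s\in X}|s|$. Let $\mathcal T$ consist of the following conditions.

1. Lyndon's axioms hold. By Chiswell's theorem [Ch, §2.4], they say that $|g|=d(o,go)$ for an action on a tree spanned by the orbit of a vertex $o$. If there are coefficients, $|a|=0$ for $a\in A$.
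2. The action is essential and 2-acylindrical.
3. Some $w\in W$ is hyperbolic, that is, $|w^2|>|w|$.
4. $\sum_{s\in X}|\alpha(s)|\ge\lambda$ for every $\alpha\in\mathcal A$. If there are no coefficients, moving the base vertex does not decrease $\lambda$.

A vertex is specified by an element $g$ and its distance from $o$ along $[o,go]$. Distances between translates of such vertices are piecewise linear in these data and finitely many unknowns. So $\mathcal T$ is a recursively enumerable set of formulas of Presburger arithmetic. A *certificate* is a finite subset of $\mathcal T$ with no integer solution. Presburger arithmetic is decidable, so a certificate can be found by search whenever one exists.

We use two results on $\mathbb R$-trees.

**(R1)** [Gu, Theorem 5.1] Let a finitely generated group act minimally and non-trivially on an $\mathbb R$-tree. Suppose that tripod stabilizers are trivial, and that an arc with non-trivial stabilizer has the same stabilizer as its subarcs. If the group is freely indecomposable, possibly relative to an elliptic subgroup, then the tree is a graph of actions of simplicial, axial and surface type.

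**(R2)** [RS94, §5], [Wi, §5] Given an axial or surface component, a base point $o$ and a finite set $X$, there is an automorphism $\alpha$ with the following property. For $s\in X$, we have $d(o,\alpha(s)o)<d(o,so)$ if $[o,so]$ shares an arc with a translate of the component, and $\alpha(s)=s$ otherwise. It is induced by a mapping class of the surface, or by an automorphism of the axial group fixing the kernel of its action.

**Proposition 5.** *If there is a certificate, then the parts are firm. Conversely, if the finite scheme comes from the JSJ decomposition of $H$, then there is a certificate.*

*Proof.* Suppose that some part is not firm. Among the solutions of conditions 1–3, choose one with $\lambda$ least. These conditions are preserved by $\mathcal A$ and by the permitted moves of the base vertex. So condition 4 also holds, and there is no certificate.

Now suppose that the scheme comes from the JSJ decomposition but has no certificate. By compactness, $\mathcal T$ has a solution in an ultrapower $\Lambda$ of $\mathbb Z$. This gives an action of $H$ on a $\Lambda$-tree $Y$. If $\lambda$ is finite, then $Y$ is an ordinary essential tree, and condition 3 contradicts Proposition 1. So $\lambda$ is infinite.

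*The real tree.* Divide distances by $\lambda$ and take standard parts, obtaining an $\mathbb R$-tree $T$.

Suppose that $g\ne1$ fixes an arc of $T$. Its characteristic set in $Y$ then has infinite diameter. By acylindricity, $g$ is hyperbolic in $Y$. Its translation length is negligible compared with $\lambda$, and its fixed set in $T$ is the image of its axis. In particular, $g$ fixes no tripod.

If $g$ and $h$ fix a common arc of $T$, then $[g,h]$ fixes a long segment of $Y$ and so is trivial. Commuting hyperbolic elements share their axis. Hence arc stabilizers are abelian and closed under roots, and non-trivial ones do not grow on subarcs.

The action is non-trivial and minimal. Without coefficients this follows from the choice of $o$ in condition 4. With coefficients it follows because $o$ is the only point fixed by $\Gamma$. Thus (R1) applies. Translates of the segments $[o,so]$, $s\in X$, cover $T$.

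*Shortening.* If there is an axial or surface component, (R2) gives an automorphism $\alpha$ that decreases $\lambda$.

Otherwise choose a short arc $I$ inside an edge, avoiding branch points and the orbit of $o$, whose distinct translates are disjoint and which no element reverses. It defines an essential one-edge splitting. Since $H$ is freely indecomposable, some $c\ne1$ fixes $I$. This element has translation length $\ell>0$ in $Y$.

If $[o,go]$ crosses $h_1I,\dots,h_kI$ in this order, put
$$\alpha(g)=c_1\cdots c_k\,g,\qquad c_i=h_ic^{\pm1}h_i^{-1},$$
with signs chosen so that $c_i$ translates towards $o$. The sign depends only on the direction of the crossing, so $\alpha$ is a Dehn twist of the splitting.

Choose $m_i\in[o,go]\subset Y$ over the midpoint of $h_iI$. The broken path from $o$ through the points $c_1\cdots c_im_i$ to $\alpha(g)o$ has length $|g|-k\ell$. Some $s\in X$ has $k>0$, so again $\alpha$ decreases $\lambda$.

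*The automorphism lies in $\mathcal A$.* It fixes $A$ if there are coefficients. Let $U$ be a rigid group or a group $P_v$. Then $U$ is elliptic in every essential tree, and $\alpha$ acts on it as a conjugation:

- For a Dehn twist this is immediate.
- A surface component is large, since it carries an arational foliation, so (S1) applies.
- An axial group is solvable, hence abelian, and its incident edge groups equal its kernel $E$. An element of it outside $E$ is hyperbolic in the essential HNN splitting over a suitable corank-one summand containing $E$. So $U$ is conjugate into a vertex group on which $\alpha$ is a conjugation, or into $E$.

Therefore $\alpha^{\pm1}:H\to H\le C$ are related to $r|H$. By Lemma 2 they extend to endomorphisms of $C$. So $\alpha\in\mathcal A$, which contradicts condition 4. ∎

### 6.3. Proof of Theorem 2

We first enumerate the canonical pairs, each given as a presented tower with a finite generating set for $H$. Rules (a) and (b) are effective.

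For rule (c), run through all finite schemes and all non-degenerate maps $f:K\to N$. Here $N$ is $\Gamma$, or belongs to a pair $(H',N)$ already listed. Build the completion $C$, put $H=\iota(K)$, and search for a certificate. In the second case, also search for words showing that $f(K)=H'$, and for a non-trivial element of $H$ killed by $r$. Run all searches in parallel, and list $(H,C)$ when its searches succeed.

By Propositions 4 and 5 and induction, every listed pair is canonical up to isomorphism. By the second half of Proposition 5, every canonical pair is listed.

Now compute the maps $\beta_j:G\to N^{(j)}$ of Proposition 2. For each $j$, search for a listed pair $(H_j,C_j)$, a $\Gamma$-homomorphism $\varphi_j:G\to C_j$ with image $H_j$, and an admissible $\theta_j:C_j\to N^{(j)}$ such that
$$\theta_j\varphi_j=\beta_j.$$
Each requirement is witnessed by finitely many equalities in towers. The search ends by Proposition 3, applied to $\beta_j(G)$.

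Since $C_j$ is discriminated by $\Gamma$-homomorphisms, $\varphi_j$ factors through $\Gamma_{R(S)}$. Every solution factors through some $\beta_j$, and hence through $\varphi_j$. Each $(H_j,C_j)$ is canonical. So the groups $C_j$ form the required cover. ∎
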